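\documentclass[11pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\euler}{\mathrm{e}}
\newcommand{\rel}{\mathrel{\varrho}}
\newcommand{\xr}{\boldsymbol{r}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[]{Derandomizing Semialgebraic Circuits Without Quantifier Elimination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jukna proved that a probabilistic circuit with semialgebraic gates, even one that only approximates a real function, can be replaced by a majority vote of polynomially many of its deterministic copies. His proof rests on singly exponential quantifier elimination, Warren's theorem on sign patterns, and the uniform convergence theorem of Vapnik and Chervonenkis. We give a short proof from scratch that needs only compactness, eigenvalues and Jensen's inequality. It also yields fewer copies, and it assumes nothing about the approximated function.
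\end{abstract}

\maketitle

\section{Introduction}

How much can a circuit gain by tossing coins? Over a finite domain it gains very little: a majority vote over a few fixed outcomes of the coins is correct on all inputs at once~\cite{adleman,bennett}. The argument takes a union bound over the inputs, so it does not apply to circuits with real inputs, such as those that model dynamic programming. Jukna~\cite{jukna} showed that the conclusion nevertheless holds for a wide class of such circuits. We give an elementary proof of his main theorem.

\subsubsection*{Derandomization of approximating circuits}
A set is \emph{$t$-semialgebraic} if membership in it is decided by the signs of at most $t$ real polynomials of degree at most~$t$. A function or a binary relation is $t$-semialgebraic if its graph is, and a circuit is $b$-semialgebraic if all its gates are.

Let $\varrho$ be a binary relation on $\RR$, read as ``is close to.'' A circuit $F(x,\xr)$ with random inputs $\xr$ \emph{$\varrho$-approximates} $f:\RR^n\to\RR$ if, for each $x$, we have $F(x,\xr)\rel f(x)$ with probability at least $2/3$. Fixing the value of $\xr$ gives a \emph{deterministic copy} of~$F$. A \emph{majority $\varrho$-vote} is any (partial) function $\mu$ such that $\mu(y_1,\ldots,y_m)\rel y$ whenever $y_i\rel y$ for more than $m/2$ indices~$i$.

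\begin{thm}[{Jukna~\cite[Theorem~2]{jukna}}]\label{thm:jukna}
Let $\varrho$ be $t_\varrho$-semialgebraic and let $f:\RR^n\to\RR$ be $t_f$-semialgebraic. If a probabilistic $b$-semialgebraic circuit of size $s$ $\varrho$-approximates $f$, then so does a majority $\varrho$-vote of $\bigO(n^2s\log K)$ of its deterministic copies, where $K=bs+t_f+t_\varrho$.
\end{thm}

Our proof gives the following stronger statement at no extra cost.

\begin{thm}\label{thm:main}
Let $\varrho$ be $t_\varrho$-semialgebraic and let $f:\RR^n\to\RR$ be any function. Suppose that a probabilistic $b$-semialgebraic circuit $F$ of size $s$ $\varrho$-approximates $f$, and put $t=bs+t_\varrho$. Then there are
\[
m=\bigO(ns\log t+n\log n)
\]
values $r_1,\ldots,r_m$ of the random inputs such that, for every $x\in\RR^n$, we have $F(x,r_i)\rel f(x)$ for more than $m/2$ indices~$i$.
\end{thm}

Theorem~\ref{thm:jukna} follows, since $t\leq K$ and $n\log n\leq n^2$. Taking $\varrho$ to be equality also gives the theorem on exact computation, \cite[Theorem~1]{jukna}. As in~\cite{jukna}, the bound does not depend on the fanin of the gates, on the number of random inputs, or on their distribution.

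\subsubsection*{Avoiding quantifier elimination}
One can guess the values of the gates, so the set of inputs on which a copy succeeds is a projection of a simple semialgebraic set. The main task is to count the membership patterns of a point in several such projections. Quantifier elimination does this by describing each projection exactly, which is more than we need. To count patterns it is enough to look at one witness for each pattern, and the witnesses form a \emph{finite} set. On a finite set, the existential quantifier can be replaced by maximizing a polynomial, and the maximum is an eigenvalue of an explicit matrix.

\subsubsection*{Organization}
Section~\ref{sec:related} discusses earlier work, Section~\ref{sec:prelim} fixes conventions, and Section~\ref{sec:route} divides the argument into three steps. These are carried out in Sections~\ref{sec:step1}--\ref{sec:step3} and combined in Section~\ref{sec:proof}.

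\section{Related work}\label{sec:related}

Cucker et al.~\cite{cucker} derandomized arithmetic circuits with sign gates by using uniform convergence and the bounds of Goldberg and Jerrum~\cite{goldberg} on the VC dimension. To handle arbitrary semialgebraic gates, Jukna~\cite{jukna} writes the computation as an existential formula. He removes the quantifiers by the theorem of Basu, Pollack and Roy~\cite{bpr96}, counts sign patterns by Warren's theorem~\cite{warren}, and samples by the theorem of Vapnik and Chervonenkis~\cite{vapnik}. Measurability comes from the Tarski--Seidenberg theorem and a permissibility criterion. We keep his existential formula and his plan of counting patterns and then sampling, but we invoke none of these theorems.

Recent bounds for existentially defined classes in learning theory also go through elimination. Filmus et al.~\cite{filmus} use it in the same way as~\cite{jukna}, and Nguyen and Nguyen~\cite{nguyen} get sharper bounds from block elimination. We do not claim that the smaller number of copies in Theorem~\ref{thm:main} is beyond such methods; our aim is a simple proof.

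Several of our devices are known. Adding a sum of high powers to a polynomial, and finding its critical values as eigenvalues (Lemma~\ref{lem:crit}), is standard in real algebraic geometry and optimization~\cite{bprbook,hanzon,parrilo}. Lemma~\ref{lem:regions} is a weak form of classical bounds~\cite{milnor,warren}. The compact sets $C_\eps$ in Section~\ref{sec:step2} are those of Gabrielov and Vorobjov~\cite{gv}. Alon, Defant, Kravitz and Zhu~\cite{adkz} count sign patterns of sums of radicals by enclosing their zeros in the zeros of polynomials, and we treat a maximum in the same way. Lemma~\ref{lem:maj} is the symmetrization of~\cite{vapnik} combined with the usual exponential moment bound for a maximum~\cite{massart}. What we add is the separation lemma (Lemma~\ref{lem:sep}), which takes the place of quantifier elimination.

\section{Preliminaries}\label{sec:prelim}

The parameters $n,s,b,t_\varrho$ are positive integers, and the degree of a polynomial is its total degree. A \emph{circuit of size $s$} is a sequence of $s$ gates. Each gate applies a function $\RR^l\to\RR$, with $l$ arbitrary, to input variables, real constants and values of earlier gates. The last gate is the output. (For partially defined gates see Remark~\ref{rem:partial}.) The random inputs form a vector $\xr\in\RR^k$ with an arbitrary Borel distribution.

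A \emph{region} of a polynomial $P$ in $N$ variables is a connected component of $\{a\in\RR^N\colon P(a)\neq0\}$. Regions are open, and $P$ vanishes on their boundaries.

A set is \emph{$\sigma$-compact} if it is a countable union of compact sets. Such sets are Borel. The property holds for open and closed subsets of $\RR^N$, and it is preserved by finite unions, intersections and products, and by projections. Hence semialgebraic sets and their projections are $\sigma$-compact.

\section{The route to derandomization}\label{sec:route}

Put $N=n+1$, and consider the Boolean matrix $M:\RR^N\times\RR^k\to\{0,1\}$ given by
\begin{equation}\label{eq:M}
M[(x,y),r]=1 \quad\text{if and only if}\quad F(x,r)\rel y .
\end{equation}
We want $m$ columns in which every row of the form $(x,f(x))$ has a majority of ones. The matrix itself does not involve $f$, which is why $f$ may be arbitrary. (In~\cite{jukna} the extra coordinate $y$ is used for exact computation only.)

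The \emph{growth function} $\Pi_M(\ell)$ is the largest number of distinct $0$-$1$ strings that the rows of $M$ show in $\ell$ columns, not necessarily distinct. We proceed as follows.

\begin{description}
\item[Step 1] A polynomial of low degree has few regions.
\item[Step 2] On a finite set of rows, the ones of a column are separated from its zeros by the regions of a polynomial of low degree. So $\Pi_M$ grows slowly.
\item[Step 3] If $\Pi_M(2m)<\euler^{m/72}$, then the desired $m$ columns exist.
\end{description}

\section{Step 1: Regions from critical points}\label{sec:step1}

All the algebra we need is in the next lemma. It is used twice.

\begin{lem}\label{lem:crit}
Let $D\geq 2$, let $u(a,z)$ be a polynomial of degree less than $D$ in $z=(z_1,\ldots,z_s)$ and some (possibly no) further variables $a$, and let
\[
H(a,z)=u(a,z)-z_1^D-\cdots-z_s^D .
\]
Call a real point $(a,z)$ \emph{critical} if $\partial H/\partial z_j$ vanishes there for all $j$.
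\begin{enumerate}
\item[(i)] For each $a$ there are at most $(D-1)^s$ critical points $(a,z)$.
\item[(ii)] There is a polynomial $\chi(a,\lambda)$ of degree at most $(s+1)D^{s+1}$, monic in $\lambda$, such that $\chi(a,H(a,z))=0$ at all critical points.
\end{enumerate}
\end{lem}

\begin{proof}
Let $B$ be the set of the $(D-1)^s$ monomials in $z$ whose exponents are all less than $D-1$. At critical points we have $z_j^{D-1}=\frac1D\,\partial u/\partial z_j$, and the right side has degree less than $D-1$. So every monomial divisible by some $z_j^{D-1}$ can be traded for terms of lower degree. By induction on the degree:
\begin{itemize}
\item[$(\ast)$] On the critical points, every polynomial $g(a,z)$ agrees with a linear combination of the monomials in $B$, whose coefficients are polynomials in $a$ of degree at most $\deg g$.
\end{itemize}

(i) Fix $a$ and a finite set $Z$ of critical points $(a,z)$. Every function on $Z$ is the restriction of a polynomial. By $(\ast)$, the monomials in $B$ therefore span $\RR^Z$, and $|Z|\leq|B|$.

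(ii) Apply $(\ast)$ to $H\beta$ for each $\beta\in B$. This gives a $|B|\times|B|$ matrix $A(a)$, with entries of degree at most $(s+1)D$, such that at every critical point
\[
A(a)\,v=H(a,z)\,v,\qquad\text{where } v=(\beta(z))_{\beta\in B}.
\]
Since $1\in B$, the vector $v$ is nonzero. So we can take $\chi(a,\lambda)=\det(\lambda I-A(a))$.
\end{proof}

\begin{lem}\label{lem:regions}
A polynomial $P$ of degree at most $d$ in $N$ variables has at most $(2d+1)^N$ regions.
\end{lem}

\begin{proof}
Take finitely many regions and a point in each. Let $D=2d+2$, and scale $P$ so that $H(z)=P(z)^2-z_1^D-\cdots-z_N^D$ is positive at these points. Since $H$ tends to $-\infty$ at infinity, it attains a positive maximum on the closure of each chosen region. On the boundary we have $P=0$, hence $H\leq0$. So each chosen region contains a critical point of $H$, and Lemma~\ref{lem:crit}(i) applies.
\end{proof}

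\section{Step 2: Growth functions from separating polynomials}\label{sec:step2}

For positive integers $s$ and $t$, put $\Delta=(s+1)(4t)^{2s+2}$.

\begin{lem}[Separation lemma]\label{lem:sep}
Let $S\subseteq\RR^N$ be the projection of a $t$-semialgebraic set $T\subseteq\RR^N\times\RR^s$, and let $W\subset\RR^N$ be finite. Then there is a polynomial $P$ of degree at most $\Delta$, with no zeros in $W$, such that no region of $P$ meets both $W\cap S$ and $W\setminus S$.
\end{lem}

\begin{proof}
Let the signs of $p_1,\ldots,p_t$, of degree at most $t$, decide membership in $T$. Lift each point of $W\cap S$ to a point of $T$, and let $V$ be the finite set of these lifts.

\smallskip
\emph{Thickening the lifts.} Choose $\delta>0$ so that, for all $v\in V$, we have $\|v\|<1/\delta$ and every nonzero $|p_j(v)|$ exceeds $\delta$. For $\eps\geq0$, let $C_\eps$ consist of the points $w$ with $\|w\|\leq1/\delta$ that satisfy, for some $v\in V$ and all $j$,
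\[
p_j(w)\geq\delta\ \text{ if } p_j(v)>0,\qquad
|p_j(w)|\leq\eps\ \text{ if } p_j(v)=0,\qquad
p_j(w)\leq-\delta\ \text{ if } p_j(v)<0 .
\]
These sets are compact, contain $V$, and shrink to $C_0$ as $\eps\downarrow0$. Every point of $C_0$ has the same signs as a point of $V$, so $C_0\subseteq T$. Thus $C_0$ misses the closed set $(W\setminus S)\times\RR^s$. By compactness, so does $C=C_\eps$ for some $0<\eps<\delta$. The polynomial
\[
q(w)=\bigl(\delta^{-2}-\|w\|^2\bigr)\prod_{j=1}^t\bigl(p_j(w)^2-\delta^2\bigr)\bigl(p_j(w)^2-\eps^2\bigr)
\]
has no zeros in $V$. It vanishes on the boundary of $C$, because a point of $C$ with $q\neq0$ satisfies its defining inequalities strictly. So the function $G$ that equals $q^2$ on $C$ and $0$ elsewhere is continuous, with compact support.

\smallskip
\emph{Maximizing over $z$.} Let $D=(4t)^2$, so that $\deg q^2\leq 8t^2+4<D$. Scale $q$ so that
\[
H(a,z)=q(a,z)^2-z_1^D-\cdots-z_s^D
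\]
is at least $1$ on $V$, and define
\[
h(a)=\max_{z\in\RR^s}\ \bigl(G(a,z)-z_1^D-\cdots-z_s^D\bigr).
\]
The maximum exists because $G$ is bounded and $D$ is even, and $h$ is continuous because $G$ is uniformly continuous. By construction,
\begin{equation}\label{eq:gap}
h\geq1\ \text{ on } W\cap S,\qquad h=0\ \text{ on } W\setminus S .
\end{equation}
If $h(a)>0$, then a maximizer $z$ has $G(a,z)>0$, so $(a,z)$ is an interior point of $C$. Near this point the function being maximized is $H$. Hence $(a,z)$ is critical and $h(a)=H(a,z)$. With $\chi$ from Lemma~\ref{lem:crit}(ii), we get
\begin{equation}\label{eq:root}
\chi(a,h(a))=0\qquad\text{whenever } h(a)>0 .
\end{equation}

\smallskip
\emph{Choosing a level.} The polynomials $\chi(a,\cdot)$ with $a\in W$ are monic, so some $c\in(0,1)$ is a root of none of them. Then $P(a)=\chi(a,c)$ has no zeros in $W$, and its degree is at most $(s+1)D^{s+1}=\Delta$. By~\eqref{eq:gap}, a connected set meeting both $W\cap S$ and $W\setminus S$ contains a point with $h=c$. By~\eqref{eq:root}, this point is a zero of~$P$.
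\end{proof}

\begin{cor}\label{cor:growth}
Let $S_1,\ldots,S_\ell\subseteq\RR^N$ be projections of $t$-semialgebraic subsets of $\RR^N\times\RR^s$. As $a$ ranges over $\RR^N$, the pattern $\{i\colon a\in S_i\}$ takes at most $(2\ell\Delta+1)^N$ values.
\end{cor}

\begin{proof}
Let $W$ contain one point for each pattern that occurs, and let $P_i$ be given by Lemma~\ref{lem:sep} for $S_i$ and $W$. The product $P=P_1\cdots P_\ell$ has no zeros in $W$, and each of its regions lies within a region of every $P_i$. So distinct points of $W$ lie in distinct regions of $P$. Now apply Lemma~\ref{lem:regions}.
\end{proof}

\section{Step 3: Majorities from growth functions}\label{sec:step3}

Let $M:\RR^N\times\RR^k\to\{0,1\}$ be a matrix and $\xr\in\RR^k$ a random column. Call a row $a$ \emph{heavy} if $M[a,\xr]=1$ with probability at least $2/3$.

\begin{lem}\label{lem:maj}
Suppose that $M^{-1}(0)$ and $M^{-1}(1)$ are $\sigma$-compact, and that $\Pi_M(2m)<\euler^{m/72}$. Then there are $m$ columns, not necessarily distinct, in which every heavy row has more than $m/2$ ones.
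\end{lem}

\begin{proof}
Assume not. Take independent copies $\xr_1,\ldots,\xr_m,\xr'_1,\ldots,\xr'_m$ of $\xr$, and put
\[
d_i(a)=M[a,\xr_i']-M[a,\xr_i],\qquad
Y=\max_{a\in\RR^N}\ \exp\Bigl(\frac16\sum_{i=1}^m d_i(a)\Bigr).
\]
The value of $Y$ depends only on which strings the rows show in the $2m$ columns. The tuples of columns in which a given string appears form a projection of a finite intersection of $\sigma$-compact sets. So $Y$ is measurable.

Fix the values of $\xr_1,\ldots,\xr_m$. By assumption, some heavy row $a$ has at most $m/2$ ones in these columns. Over the remaining columns, $\sum_i d_i(a)$ has expectation at least $2m/3-m/2=m/6$. Jensen's inequality, followed by averaging over $\xr_1,\ldots,\xr_m$, gives $\EE Y\geq\euler^{m/36}$.

On the other hand, swapping $\xr_i$ with $\xr_i'$ preserves the joint distribution and changes the sign of $d_i$. So $\EE Y$ does not change if we multiply $d_1,\ldots,d_m$ by independent uniform random signs. Once the $2m$ columns are fixed, the vector $(d_1(a),\ldots,d_m(a))\in\{-1,0,1\}^m$ takes at most $\Pi_M(2m)$ values. Bound the maximum by the sum over these values, and average over the signs. Since $\cosh\theta\leq\euler^{\theta^2/2}$, we obtain
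\[
\EE Y\leq\Pi_M(2m)\cosh(1/6)^m\leq\Pi_M(2m)\,\euler^{m/72}<\euler^{m/36},
\]
a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Let $M$ be the matrix~\eqref{eq:M}, with $N=n+1$ and $t=bs+t_\varrho\geq2$. Introduce a variable $z_j$ for the value of the $j$th gate. Consider the $s$ conditions saying that $z_j$ is the result of the $j$th operation on its arguments, which are constants or variables among $x,r,z_1,\ldots,z_{j-1}$. For each $(x,r)$ they have exactly one solution $z$, and in it $z_s=F(x,r)$.

Let $T_1$ be the set of points $(x,y,r,z)$ that satisfy these conditions and $z_s\rel y$. Let $T_0$ be the set of those that satisfy the conditions but not $z_s\rel y$. Each gate contributes at most $b$ polynomials of degree at most $b$, and $\varrho$ contributes at most $t_\varrho$ of degree at most $t_\varrho$. So $T_0$ and $T_1$ are $t$-semialgebraic. Forgetting $z$ projects them onto $M^{-1}(0)$ and $M^{-1}(1)$, which are therefore $\sigma$-compact.

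Fixing $r$ in $T_1$ shows that the ones of each column form a projection of a $t$-semialgebraic subset of $\RR^N\times\RR^s$. By Corollary~\ref{cor:growth},
\[
\Pi_M(2m)\leq(4m\Delta+1)^N .
\]
Put $L=\ln(N\Delta)$ and $m=\lceil150NL\rceil$. Then $m=\bigO(ns\log t+n\log n)$. Since $L\geq9$, we have $4m\Delta+1\leq755L\,\euler^{L}\leq\euler^{2L}$, and hence $\Pi_M(2m)\leq\euler^{2NL}<\euler^{m/72}$.

Lemma~\ref{lem:maj} now gives columns $r_1,\ldots,r_m$ in which every heavy row has more than $m/2$ ones. As $F$ $\varrho$-approximates $f$, every row $(x,f(x))$ is heavy. So, for every $x\in\RR^n$, we have $F(x,r_i)\rel f(x)$ for more than $m/2$ indices~$i$. \qed

\begin{rem}[Partially defined gates]\label{rem:partial}
A partial operation such as division can be made total by a convention like $x/0=0$. One may instead leave the gates partial and count an undefined computation as an error. Then $M^{-1}(1)$ is still the projection of $T_1$, so the count of patterns is unchanged. Only the $\sigma$-compactness of $M^{-1}(0)$, needed for measurability, requires another reason. It follows from the qualitative Tarski--Seidenberg theorem that a projection of a semialgebraic set is semialgebraic~\cite[Chapter~2]{bprbook}.
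\end{rem}

\end{document}
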